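# Monoidal categorification of Laurent phenomenon algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laurent phenomenon algebras extend cluster algebras by allowing arbitrary irreducible exchange polynomials. A monoidal categorification realizes the cluster monomials as simple objects of an abelian monoidal category. We prove that in any such realization every exchange polynomial other than a monomial has the form $U^{p-1}+U^{p-2}V+\dots+V^{p-1}$, up to a unit, with $U,V$ monomials and $p$ prime. The exchange matrices are then sign-skew-symmetric and obey the Fomin–Zelevinsky mutation rule. Conversely, we categorify every acyclic skew-symmetrizable seed of this form with principal coefficients. It follows that the categorifiable finite types of rank at least two are the Cartan–Killing types and one further infinite family. It also follows that the algebra of a strongly connected graph on three or more vertices has no monoidal categorification.

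## 1. Introduction

The cluster algebras of Fomin and Zelevinsky [FZ02] rest on two axioms: exchange polynomials are binomials, and their exponents form a sign-skew-symmetric matrix. Lam and Pylyavskyy [LP16a] dropped both axioms and kept the Laurent phenomenon. Their *Laurent phenomenon (LP) algebras* raise the question of which parts of cluster theory need those axioms.

The main test case has been the algebras $\mathcal A_\Gamma$ attached to directed graphs [LP16b]. Dantas e Moura, Telekicherla Kandalam and Woodruff [DTW25] showed that the cluster monomials are a basis of $\mathcal A_\Gamma$, with nonnegative structure constants when $\Gamma$ is a tree. For all $\Gamma$, Glew [Glew26] then proved Laurent positivity, and Glew and Pylyavskyy [GP26] proved positivity of the structure constants.

For cluster algebras, Hernandez and Leclerc [HL10] found a single source for linear independence and positivity. In a *monoidal categorification*, cluster monomials are classes of simple objects and multiplication is the tensor product. We ask how far this mechanism reaches among LP algebras. Write
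$$[N](z)=1+z+\dots+z^{N-1}.$$
Our main result is the following.

**Theorem 1.1.** *Let $\mathcal A$ be an LP algebra none of whose exchange polynomials is a monomial. If $\mathcal A$ has a monoidal categorification, then $\mathcal A$ is cyclotomic. That is, every exchange relation has the form*
$$x_kx_k'=A_k\,[p_k](z_k),$$
*where $p_k$ is prime, $A_k$ is a monomial and $z_k$ is a Laurent monomial. The exponents of the $z_k^{p_k-1}$ form a sign-skew-symmetric matrix, which mutates by the Fomin–Zelevinsky rule.*

Thus $\mathcal A$ is a generalized cluster algebra in the sense of Chekhov and Shapiro [CS14]. It is an ordinary cluster algebra when all $p_k=2$. The odd primes do occur, over every algebraically closed field.

**Theorem 1.2.** *Let $B$ be an acyclic skew-symmetrizable $n\times n$ matrix, and let $p_1,\dots,p_n$ be primes. The corresponding cyclotomic LP algebra $\mathcal A$ with principal coefficients has a monoidal categorification whose Grothendieck ring is $\mathcal A$.*

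Together the theorems determine which irreducible exchange polynomials are categorifiable. They do not decide which non-acyclic cyclotomic algebras are, but they settle finite type. Let $C_n^\triangle$ be the type obtained from $C_n$ by replacing the exchange polynomial $a^2+b^2$ with $a^2+ab+b^2$.

**Corollary 1.3.** *Let $\mathcal A$ be a connected LP algebra of finite type and rank $n\ge2$, with no monomial exchange polynomial. If $\mathcal A$ has a monoidal categorification, then it is a cluster algebra of Cartan–Killing type or has type $C_n^\triangle$. All of these types occur.*

**Corollary 1.4.** *If $\Gamma$ is strongly connected and has at least three vertices, then $\mathcal A_\Gamma$ has no monoidal categorification.*

The closest precedents for Theorem 1.1 concern quantum affine algebras and symmetric quiver Hecke algebras. There, $R$-matrices give simple heads and socles [KKKO15], mutation of monoidal seeds [KKKO18], and cluster structures on maximal commuting families [Sak26]. We assume no $R$-matrices, duals or gradings. Gleitz [Gle14] realizes certain generalized cluster algebras as Grothendieck rings; see also [ALL26]. Her middle coefficient is a Frobenius pullback whose square is not simple, so there is no conflict with Theorem 1.1.

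For skew-symmetric $B$ and all $p_k=2$, categorifications as in Theorem 1.2 go back to Kimura and Qin [KQ14]. Our construction borrows four ideas: shuffle algebras [FO95], bimodules over them as a source of monoidal categories [GGL24], duality as a cluster automorphism [CW19], and the comparison of lowest and highest terms [Qin24].

Section 2 fixes notation. Sections 3 and 4 prove Theorem 1.1, treating first the exchange polynomials and then the exchange matrices. Section 5 proves Theorem 1.2, and Section 6 deduces the corollaries.

## 2. Preliminaries and notational conventions

### 2.1. LP algebras

The coefficient ring is $\mathbb Z[P]$, where $P\cong\mathbb N^r\times\mathbb Z^s$. So frozen variables may or may not be inverted.

A **seed** $t$ consists of algebraically independent variables $x_1,\dots,x_n$ and irreducible polynomials $F_1,\dots,F_n\in\mathbb Z[P][x_1,\dots,x_n]$. No $x_j$ divides $F_k$, and $F_k$ does not involve $x_k$. Put $\hat F_k=F_k/\prod_{j\ne k}x_j^{a_j}$, where $a_j$ is the multiplicity of $F_j$ in $F_k|_{x_j\leftarrow F_j/x}$.

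The **mutation** $\mu_k$ replaces $x_k$ by $x_k'=\hat F_k/x_k$. If $F_j$ does not involve $x_k$, it is unchanged. Otherwise one substitutes $x_k\leftarrow(\hat F_k|_{x_j=0})/x_k'$ in $F_j$, removes all factors shared with $\hat F_k|_{x_j=0}$, and multiplies by a Laurent monomial to obtain $F_j'$. All of this is defined up to units. The **LP algebra** is generated over $\mathbb Z[P]$ by the variables of all seeds [LP16a]. It has **finite type** if there are finitely many seeds up to units.

A **monomial of $t$**, or cluster monomial, is an element of $P$ times a product of variables of $t$. A **Laurent monomial** is a ratio of two monomials of $t$, and $\mathcal L(t)$ is the ring these ratios span. The Laurent phenomenon says that $\mathcal A\subset\mathcal L(t)$.

### 2.2. Cyclotomic LP algebras

Suppose that a seed satisfies
$$\hat F_k=F_k=A_k[p_k](z_k),\qquad z_k=y_k\prod_jx_j^{b_{jk}},$$
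where $p_k$ is prime, $A_k$ is a monomial and $y_k$ is a ratio of elements of $P$. Put $d_k=p_k-1$ and $H_k=A_kz_k^{d_k}$. The seed is **cyclotomic** if $B=(b_{jk})$ is sign-skew-symmetric, meaning that $\operatorname{sgn}b_{jk}=-\operatorname{sgn}b_{kj}$.

For a Laurent monomial $\gamma$, define $\tau_k(\gamma)$ by substituting for $x_k$ the expression $A_k/x_k'$ if the exponent of $x_k$ in $\gamma$ is at most $0$, and $H_k/x_k'$ otherwise. An LP algebra is **cyclotomic** if all its seeds are, with data that change under $\mu_k$ by
$$p_j'=p_j,\qquad z_k'=z_k^{-1},\qquad z_j'=\tau_k(z_j)\quad(j\ne k).\tag{1}$$
This is generalized cluster mutation with all middle coefficients equal to $1$. On exponents it is the Fomin–Zelevinsky mutation of the matrix $(b_{jk}d_k)$; see [Nak15, §2].

For example, the seed with $F_1=1+y_1x_2+y_1^2x_2^2$ and $F_2=x_1+y_2$ has $p_1=3$, $p_2=2$, $z_1=y_1x_2$ and $z_2=y_2/x_1$. Its type is $C_2^\triangle$.

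### 2.3. Monoidal categorifications

Let $\Bbbk$ be an algebraically closed field. Let $\mathcal C$ be a $\Bbbk$-linear abelian monoidal category with objects of finite length, finite-dimensional Hom spaces, and a bilinear tensor product that is exact in each variable.

We call $\mathcal C$ a **monoidal categorification** of $\mathcal A$ if its Grothendieck ring $K(\mathcal C)$ is a commutative domain containing $\mathcal A$, and every cluster monomial is the class of a simple object. Here the signs of the cluster variables are suitably chosen. This asks less than [HL10], where $K(\mathcal C)=\mathcal A$.

We write tensor products by juxtaposition and use one letter for a monomial and its simple object. Simple objects with equal classes are isomorphic, so the factors of a cluster monomial may be reordered. If the class of an object is an integer combination of monomials of one seed, then these monomials are its composition factors. We use two further facts.

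- **(T1)** If $S\subset V$ and $T\subset W$, then $SW\cap VT=ST$ in $VW$. This follows from exactness.
- **(T2)** Let $W$ be semisimple. Suppose that tensoring with $Z$ takes its simple summands to simple objects, and nonisomorphic ones to nonisomorphic ones. Then every subobject of $ZW$ is $ZW'$ for some $W'\subset W$, and likewise for $WZ$. This holds because simple objects have endomorphism ring $\Bbbk$.

## 3. Exchange polynomials

Let $\mathcal C$ be a monoidal categorification of $\mathcal A$. The aim of this section is the first half of Theorem 1.1.

**Theorem 3.1.** *Suppose that no exchange polynomial is a monomial. Let $X_k$ and $Y_k$ be the simple objects of classes $x_k$ and $x_k'$. Then $\hat F_k=F_k=A_k[p_k](z_k)$ with $p_k$ prime. The socle of $X_kY_k$ is $A_k$ and its head is $H_k$.*

We first show that $X_k$ and $Y_k$ are dual up to a monomial. This makes $X_kY_k$ behave like an algebra with simple socle. A subalgebra with one generator has class $[N](z)$, up to a monomial. An analogue of the freeness theorem of Nichols and Zoeller [NiZ89] shows that this class divides $F_k$.

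### 3.1. Duality for exchange pairs

Fix a seed and an index $k$. Let $\mathbb M$ be the monoid of monomials of the seed that do not involve $x_k$.

**Definition 3.2.** An **exchange pair** is a pair $(X,Y)$ of simple objects such that $[X][Y]\in\mathbb Z[\mathbb M]$, and $X^aM$ and $Y^aM$ are simple for all $a\ge0$ and $M\in\mathbb M$.

For example, $(mX_k,Y_k)$ is an exchange pair, where $m=F_k/\hat F_k$. If $(X,Y)$ is an exchange pair, so are $(Y,X)$ and $(X^aM,Y^aM')$ for $M,M'\in\mathbb M$. The composition factors of $XY$ and $YX$ lie in $\mathbb M$, so (T2) applies to their semisimple subquotients with $Z=X$, $Z=Y$ or $Z\in\mathbb M$.

**Lemma 3.3.** *Let $(X,Y)$ be an exchange pair. Let $\eta\colon A\hookrightarrow XY$ be a simple subobject and $e\colon YX\twoheadrightarrow A'$ a simple quotient. Then*
$$(Xe)\circ(\eta X)\colon AX\to XA'\qquad\text{and}\qquad(eY)\circ(Y\eta)\colon YA\to A'Y$$
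*are isomorphisms. The socle of $XY$ and the head of $YX$ are simple and isomorphic.*

*Proof.* Put $E'=YX$. Let $S\subset E'$ be the smallest subobject with $AX\subset XS$ inside $XYX$. It exists because exact functors preserve intersections.

By minimality, the image of $AX$ in $X\operatorname{hd}(S)$ is nonzero, hence simple. By (T2) it is $XW'$ for a simple $W'\subset\operatorname{hd}(S)$, and minimality gives $W'=\operatorname{hd}(S)$. So $S$ has simple head and $AX\to X\operatorname{hd}(S)$ is an isomorphism. In the same way, the smallest $T\subset E'$ with $YA\subset TY$ has simple head, and $YA\to\operatorname{hd}(T)Y$ is an isomorphism.

Inside $YXYX=E'E'$, the subobject $YAX$ lies in both $E'S$ and $TE'$. By (T1) it lies in $TS$. So the isomorphism $YAX\to E'\operatorname{hd}(S)$ factors through $T\operatorname{hd}(S)$, which forces $T=E'$. Symmetrically, $S=E'$. Hence $YX$ has simple head $A'\cong A$, and the two displayed maps are isomorphisms.

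This applies to every simple subobject of $XY$. So each is isomorphic to $A'$, and $\eta\mapsto(Xe)\circ(\eta X)$ embeds $\operatorname{Hom}(A',XY)$ in the one-dimensional space $\operatorname{Hom}(A'X,XA')$. Thus the socle is simple. ∎

From now on, $A=\operatorname{soc}(XY)\cong\operatorname{hd}(YX)$ and $H=\operatorname{hd}(XY)\cong\operatorname{soc}(YX)$.

**Lemma 3.4.** *Let $a\ge0$ and $M\in\mathbb M$. The object $X^aM\,XY$ has simple socle $X^aMA$ and simple head $X^aMH$. The object $YX\,X^aM$ has simple socle $X^aMH$. If $XY$ is not simple, then $XY\not\cong YX$.*

*Proof.* Two independent simple subobjects of $X^{a+1}MY$ would give two independent nonzero subobjects of $X^{a+1}MY^{a+1}$, contrary to Lemma 3.3. Heads, and the product in the other order, are treated in the same way.

If $XY\cong YX$, then $XYX\cong XXY$ has simple socle. But $AX$ is a direct summand of $XYX$ by Lemma 3.3. So $XYX=AX$, and $XY$ is simple. ∎

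### 3.2. A divisibility theorem

**Proposition 3.5.** *Let $(X,Y)$ be an exchange pair with $XY$ not simple, and let $F=[X][Y]$. In the Laurent polynomial ring, $F$ is divisible by $[N](z)$ for some $N\ge2$ and some Laurent monomial $z$, possibly $z=1$. If $F$ is irreducible there, then $N$ is prime, $F=A[N](z)$ and $H=Az^{N-1}$.*

*Proof.* Replacing $X$ by $MX$ multiplies $F$, $A$ and $H$ by $M$ and preserves the length of $XY$. We may therefore assume that the length of the second socle layer of $MXY$, for $M\in\mathbb M$, is largest when $M=1$.

Put $E_j=XA^{j-1}Y$ for $j\ge1$. The map $e\colon YX\to A$ gives an associative multiplication $E_iE_j\to E_{i+j}$. For $S\subset E_i$ and $T\subset E_j$, let $S\cdot T$ be the image of $ST$, and write $S^{\cdot i}$ for powers under this product. We view $A$ as a subobject of $E_1$. By Lemma 3.3, the multiplications $AE_j\to E_{j+1}$ and $E_jA\to E_{j+1}$ are isomorphisms.

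*Step 1: there is a subobject $L\subset E_1$ of length two with $A\cdot L=L\cdot A$.* Let $\Sigma/A$ be the socle of $E_1/A$. Both $A\cdot\Sigma$ and $\Sigma\cdot A$ lie in the second socle of $E_2\cong AXY$. By our assumption on lengths, both equal it. This gives an isomorphism $A(\Sigma/A)\to(\Sigma/A)A$.

Let $C\otimes_\Bbbk V$ be an isotypic component of $\Sigma/A$, with $C\in\mathbb M$. On it, the isomorphism is the tensor product of an isomorphism $AC\to CA$ and an automorphism of $V$. An eigenline in $V$ gives the required $L$, with $L/A=C$.

*Step 2: the subalgebra generated by $L$.* Put $K_i=L^{\cdot i}\subset E_i$. Since $A$ commutes with $L$, the object $K_i/(A\cdot K_{i-1})$ is a quotient of $(L/A)^{\otimes i}=C^i$. It is therefore $C^i$ or $0$. All the $E_i$ have the same length, so there is a least $N\ge2$ with $K_N=A\cdot K_{N-1}$. Put $K=K_{N-1}$ and $z=C/A$. Then
$$[K]=A^{N-1}[N](z),\qquad L\cdot K=A\cdot K.$$

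*Step 3: freeness.* Call $W\subset E_j$ *stable* if $L\cdot W=A\cdot W$. Let $W\ne E_j$ be stable, and choose $W'\supset W$ with $W'/W=M$ simple. Then $K\cdot W'$ is stable and contains $K\cdot W=A^{\cdot(N-1)}\cdot W$. Multiplication induces a surjection
$$KM\longrightarrow (K\cdot W')/(K\cdot W).$$
It is nonzero on $A^{N-1}M$, because multiplication by $A$ is an isomorphism. Also $KM\subset(XA^{N-2})(YM)$ has simple socle by Lemma 3.3. So the surjection is an isomorphism, and
$$[K\cdot W']=A^{N-1}[W]+[K]M.$$

Start from $W=0$ and repeat. The length grows by $N$ each time, so we reach some $E_j$, whose class is $A^{j-1}F$. Hence $[N](z)$ divides $F$.

If $F$ is irreducible, the quotient $F/[N](z)$ is a Laurent monomial. Then $K=E_{N-1}\cong A^{N-2}XY$ by comparing lengths. Since $K$ has the quotient $C^{N-1}$, the formulas for $F$ and $H$ follow. Finally, $[ab](z)=[a](z)\,[b](z^a)$, so $N$ is prime. ∎

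*Proof of Theorem 3.1.* Since $F_k$ is not a monomial, it stays irreducible in the Laurent polynomial ring. Apply Proposition 3.5 to $(mX_k,Y_k)$, where $m=F_k/\hat F_k$. It remains to show that $m=1$.

If $x_j$ divides $m$, then $F_j$ divides $F_k|_{x_j=0}$. If $F_k$ involved $x_j$, this specialization would be a monomial, by the form of $F_k$ just obtained. So $F_k$ does not involve $x_j$, and $F_j$ and $F_k$ are associates.

Let $J$ be the set of all $j$ with $F_j$ associate to $F_k$. Up to invertible elements of $P$, every $x_j'$ with $j\in J$ equals $F_k/\prod_{i\in J}x_i$. If $|J|\ge2$, this element shares a cluster with each $x_i$ for $i\in J$. Then $Y_k$ commutes with $\prod_{i\in J}X_i=mX_k$, contrary to Lemma 3.4. So $J=\{k\}$ and $m=1$. ∎

## 4. Exchange matrices

We keep the hypotheses of Theorem 3.1. In every seed, the socle and head of $X_kY_k$ determine $z_k$, and hence a matrix $B$. We have $b_{jk}<0$ exactly when $x_j$ divides $A_k$, and $b_{jk}>0$ exactly when $x_j$ divides $H_k$.

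The next two lemmas show that $B$ is sign-skew-symmetric. The mutation rule then follows by computation.

**Lemma 4.1.** *If $b_{12}=0$, then $b_{21}=0$.*

*Proof.* Otherwise $F_1$ involves $x_2$, while $F_2$ does not involve $x_1$. Mutate at $2$. The substitution $x_2\leftarrow F_2/x_2'$ leaves one term of $F_1$ unchanged, so the result has no factor in common with $F_2$. It therefore equals $F_1'$ up to a Laurent monomial. The coefficient of some power of $x_2'$ in $F_1'$ is thus divisible by $F_2$. But by Theorem 3.1, each nonzero such coefficient is a monomial. ∎

**Lemma 4.2.** *We have $b_{12}b_{21}\le0$.*

*Proof.* Reversing the tensor product replaces $B$ by $-B$. So suppose that $b_{12},b_{21}<0$. Then $F_1|_{x_2=0}=H_1$ and $F_2|_{x_1=0}=H_2$.

Put $E_i=X_iY_i$, $E_i'=Y_iX_i$ and $T=Y_1Y_2$. Since $X_2$ commutes with $Y_1$, and $X_1$ with $Y_2$,
$$X_1X_2T\cong E_1E_2,\qquad TX_1X_2\cong E_1'E_2'.$$
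The object $E_1E_2$ is filtered by the objects $ME_2$, where $M$ runs over the terms of $F_1$. Similarly $E_1'E_2'$ is filtered by the objects $E_1'M'$, where $M'$ runs over the terms of $F_2$. Lemma 3.4 gives three restrictions:

1. Every simple subobject of $E_1E_2$ has the form $MA_2$.
2. Every simple quotient of $E_1E_2$ has the form $MH_2$.
3. Every simple subobject of $E_1'E_2'$ has the form $H_1M'$.

We claim that $T$ is simple. For a composition factor $S$ of $T$, the class $G_S=x_1x_2[S]$ is a partial sum of the terms of $F_1F_2$. For large $a$, the composition factors of $Y_1^aX_2T$ are monomials of the seed $\mu_1t$, where $t$ is our seed. Hence $G_S/x_1\in\mathcal L(\mu_1t)$, which means that $F_1$ divides $G_S|_{x_1=0}$. The latter is a partial sum of $F_1H_2$, so it is $0$ or $F_1H_2$. Likewise $G_S|_{x_2=0}$ is $0$ or $H_1F_2$.

If $S$ is a simple quotient of $T$, then $G_S|_{x_1=0}\ne0$ by restriction 2. If $S$ is a simple subobject of $T$, then $G_S|_{x_2=0}\ne0$ by restriction 3. In both cases $G_S$ contains the term $H_1H_2$. This term occurs only once in $F_1F_2$. So the first and last factors of a composition series of $T$ are the same factor, and $T$ is simple.

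It follows that $Y_1Y_2\cong Y_2Y_1$, and hence $E_1E_2\cong E_2E_1$. Write $A_1=x_2M''$. Then $E_2E_1$ contains $E_2A_1\cong X_2E_2'M''$, which contains $A_1H_2$. This monomial is not divisible by $x_1$, whereas $A_2$ is. This contradicts restriction 1. ∎

*Proof of Theorem 1.1.* By Theorem 3.1 and the two lemmas, every seed is cyclotomic. We check (1). Lemma 3.3 gives $z_k'=z_k^{-1}$. If $j\ne k$ and $b_{kj}=0$, then $\mu_k$ changes the exchange pair at $j$ only by an invertible object. So $z_j'=z_j$.

If $b_{kj}<0$, then $b_{jk}>0$ and $F_k|_{x_j=0}=A_k$. If $b_{kj}>0$, then $F_k|_{x_j=0}=H_k$. In both cases LP mutation makes $F_j'$ a Laurent monomial times $[p_j](\tau_kz_j)$. Hence $p_j'=p_j$ and $z_j'=(\tau_kz_j)^{\pm1}$. The exponent of $x_k'$ in $\tau_kz_j$ is $-b_{kj}$, and $b_{jk}'=-b_{jk}$. Sign-skew-symmetry of $B'$ forces the exponent $+1$. ∎

## 5. Categorification of acyclic seeds

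We now prove Theorem 1.2. Number the indices so that $b_{jk}\ge0$ for $j>k$. Let $P$ be the free abelian group on $y_1,\dots,y_n$. The initial seed $t_0$ has $z_k=y_k\prod_jx_j^{b_{jk}}$ and $A_k=\prod_{j<k}x_j^{-d_kb_{jk}}$.

The $z_k$ are part of a basis of the lattice of Laurent monomials, and (1) preserves this property. So the polynomials produced by (1) are irreducible and pairwise nonassociate. The computations above then show that $\hat F_k=F_k$ and that LP mutation agrees with (1).

The category will consist of bimodules over a shuffle algebra at roots of unity. We compute its duality functor and use it to identify the Grothendieck ring. Duality also gives each simple object a lowest and a highest term. These terms let us pass simplicity from one seed to the next.

### 5.1. Lowest terms

For a seed $t$, write $\gamma\le\gamma'$ if $\gamma'/\gamma$ is a product of the elements $z_k$ of $t$. Let $\mathfrak m_t$ be the set of power series in these elements without constant term. An element of $\gamma(1+\mathfrak m_t)$ is **pointed with lowest term $\gamma$**. We use three known facts.

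- **(G1)** Every cluster variable is pointed in every seed.
- **(G2)** If its lowest term in $t$ is $\gamma$, then its lowest term in $\mu_kt$ is $\tau_k(\gamma)$.
- **(G3)** In terms of the seed $t_0$, we have $\mathcal A=\mathbb Z[P][x_1,x_1',\dots,x_n,x_n']=\mathcal L(t_0)\cap\bigcap_k\mathcal L(\mu_kt_0)$.

For (G1) and (G2), regard the $y_k$ as further cluster variables that are never mutated. By [Nak15, §3] and sign coherence [GHKK18], the $F$-polynomials have constant term $1$, and the $g$-vectors are those of the ordinary cluster pattern with matrix $(b_{jk}d_k)$. Then (G1) is the separation formula, and (G2) is the rule for $g$-vectors under a change of initial seed [NaZ12, Proposition 4.2]. Fact (G3) is the equality of lower and upper bounds for an acyclic coprime seed [BCDX20].

Let $t^*=\mu_n\cdots\mu_1t_0$. At the $k$th step all exponents of $z_k$ are nonnegative, and (1) substitutes $1/x_k^*$ for $x_k$. Hence
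$$x_kx_k^*=[p_k]\Big(y_k\prod_{j<k}(x_j^*)^{-b_{jk}}\prod_{j>k}x_j^{b_{jk}}\Big),\qquad z_k^*=y_k^{-1}\prod_j(x_j^*)^{b_{jk}}.\tag{2}$$
Let $\delta$ be the field automorphism with $\delta(x_k)=x_k^*$ and $\delta(y_k)=y_k^{-1}$. It takes $t_0$ to $t^*$. It therefore takes cluster variables to cluster variables, up to factors in $P$.

**Lemma 5.1.** *For every seed $t$ and every Laurent monomial $\gamma$ of $t$, we have $\delta(\gamma)\in\gamma^{-1}(1+\mathfrak m_t)$.*

*Proof.* It suffices to treat the variables of $t$. For $t_0$ the claim follows from (2). Suppose that it holds for $t$, and let $t'=\mu_kt$. By (G2), the lowest term in $t'$ of $\delta(x_j)$ is $x_j^{-1}$ for $j\ne k$, and that of $\delta(x_k)$ is $x_k'/A_k$. In particular $\delta(z_k)\in z_k'(1+\mathfrak m_{t'})\subset\mathfrak m_{t'}$. So $\delta(x_k)\delta(x_k')=\delta(A_k)[p_k](\delta z_k)$ has lowest term $A_k^{-1}$. Hence $\delta(x_k')$ has lowest term $1/x_k'$. ∎

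### 5.2. A shuffle algebra

Choose $q_k\in\Bbbk$ with $[p_k](q_k)=0$. Since $p_k$ is prime, $[i](q_k)\ne0$ for $0<i<p_k$. Define
$$\zeta_{kk}(u,v)=\frac{u-q_kv}{u-v},\qquad \zeta_{jk}(u,v)=\begin{cases}u^{-b_{jk}}+v^{b_{kj}}&\text{if }b_{jk}<0,\\1&\text{if }b_{jk}\ge0\text{ and }j\ne k.\end{cases}$$

For $\beta\in\mathbb N^n$, consider polynomials in $\beta_k$ variables of each color $k$ that are symmetric in each color. We say that they have degree $\beta$. Their associative shuffle product is
$$f*h=\sum_{I\sqcup J}f(u_I)\,h(u_J)\prod_{a\in I,\ b\in J}\zeta_{c(a)c(b)}(u_a,u_b).$$
Here $c(a)$ is the color of $u_a$, and the sum is over all ways of distributing the variables between $f$ and $h$. The poles cancel by symmetry.

Let $R$ be the algebra generated by the polynomials in one variable. Let $R_+$ be its positive-degree part, and let $T_k$ be its part involving only color $k$. Each graded piece of $T_k$ is closed under ordinary multiplication by symmetric polynomials. The factors $\zeta_{jk}$ with $j\ne k$ can thus be absorbed, and $R=T_n*\dots*T_1=\bigotimes_kT_k$ as a vector space.

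Let $s_k$ be multiplication by the product of all variables of color $k$, and put $s^m=\prod_ks_k^{m_k}$. Let $\theta^\beta$ act in degree $\alpha$ by $\prod_kq_k^{\alpha_k\beta_k}$. These are injective algebra endomorphisms of $R$.

Let $\varepsilon_k$ set one variable of color $k$ to zero, and vanish if there is no such variable. Let $e_k$ be the $k$th unit vector, and let $b_k^\pm\in\mathbb N^n$ have entries $\max(\pm b_{jk},0)$. Then
$$\varepsilon_k(f*h)=\varepsilon_k(f)*\theta^{e_k}s^{b_k^+}(h)+s^{b_k^-}(f)*\varepsilon_k(h).\tag{3}$$

**Lemma 5.2.** *On $R$ we have $\varepsilon_k^{p_k}=0$. For $0\le i<p_k$, the map $\varepsilon_k^i$ sends $\ker\varepsilon_k^{i+1}$ onto $s_kR$.*

*Proof.* It suffices to work in $T=T_k$, and we drop the index $k$. Let $\xi$ be the polynomial $1$ in one variable. By (3), $\varepsilon(\xi^{*i})=[i](q)\,\xi^{*(i-1)}$. Since $\xi^{*p}$ is a constant polynomial killed by $\varepsilon$, it is zero.

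For $f\in\Bbbk[u]$ there is a polynomial $h$ with
$$vf(v)-quf(u)=(v-qu)\big(f(u)+f(v)-f(0)\big)+uv\,h(u,v).$$
Multiply by $\zeta(u,v)$ and symmetrize. The first summand contributes zero, because $(v-qu)\zeta(u,v)$ is antisymmetric. Hence $\xi*sf-q\,sf*\xi\in sT$. As $T$ is generated by $\xi$ and these elements $sf$, we get $T=\sum_{i<p}sT*\xi^{*i}$.

The lemma now follows from the identity $\varepsilon(sf*\xi^{*i})=[i](q)\,sf*\xi^{*(i-1)}$, valid for all $f\in T$. ∎

### 5.3. The category

Define maps $g_k,\partial_k\colon R\to R((w^{-1}))$ by
$$g_kf=f\prod_a\frac{\zeta_{c(a)k}(u_a,w)}{\zeta_{kc(a)}(w,u_a)},\qquad \partial_kf=\frac{f(w,u)}{\prod_a\zeta_{kc(a)}(w,u_a)}.$$
In $\partial_kf$, one variable of color $k$ is set equal to $w$, and the product is over the remaining variables. If there is no variable of color $k$, then $\partial_kf=0$. Otherwise $\partial_kf\ne0$ whenever $f\ne0$. Splitting the shuffle sum according to the position of $w$ gives
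$$g_k(ab)=g_k(a)g_k(b),\qquad\partial_k(ab)=\partial_k(a)\,b+g_k(a)\,\partial_k(b).\tag{4}$$

An **operator bimodule** is a $\mathbb Z^n$-graded $R$-bimodule $W$ with linear maps $g_k,\partial_k\colon W\to W((w^{-1}))$ of degrees $0$ and $-e_k$. We require (4) whenever one factor lies in $R$ and the other in $W$. Morphisms preserve the grading, both actions and the operators. Formula (4) also defines operators on $W\otimes_RW'$. So operator bimodules form an abelian monoidal category with unit $R$.

A nonzero vector $v$ has **weight** $x^my^\beta$ if it has degree $\beta$ and $g_kv=q_k^{\beta_k}w^{m_k}v$ for all $k$. A basis is **triangular** if each of its vectors has a weight modulo the span of the earlier ones.

Call $W$ **left finite** if it is finitely generated as a left module and $\overline W=W/R_+W$ has a triangular basis. Its **character** $\chi(W)$ is the sum of the weights of this basis. **Right finite** is defined symmetrically. Let $\mathcal C$ be the category of left finite operator bimodules.

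**Lemma 5.3.** *Left finite bimodules are free as left modules and are closed under subquotients and extensions. The same holds on the right. The category $\mathcal C$ is an abelian monoidal category of the kind considered in §2.3, and $\chi\colon K(\mathcal C)\to\mathcal L(t_0)$ is an injective ring homomorphism.*

*Proof.* Let $W\ne0$ be left finite. Choose a vector $v$ of minimal total degree that has a weight. Then $\partial_kv=0$, so $\partial_k(rv)=\partial_k(r)v$. The left annihilator of $v$ is thus stable under the coefficients of all $\partial_k$. A nonzero homogeneous element of least degree in it would be a scalar, so the annihilator is zero. Hence $Rv$ is free, and it is stable under the operators. Passing to the left module $W/Rv$ and inducting on $\dim\overline W$ proves freeness. On the right, use $\partial_k(vr)=g_k(v)\partial_k(r)$ instead.

A quotient of $W$ is left finite, hence free. So every subobject of $W$ is a direct summand as a left module. This gives the closure properties, finite length, and exactness of $W\mapsto\overline W$ and of $\otimes_R$ in each variable.

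Filter $\overline W$ by total degree. This filters $\overline{W\otimes_RW'}=\overline W\otimes_RW'$, with associated graded space $\overline W\otimes_\Bbbk\overline{W'}$. So $\mathcal C$ is closed under tensor products and $\chi$ is multiplicative.

If $W$ is simple, then $W=RvR$. Hence $\operatorname{End}W=\Bbbk$, which makes all Hom spaces finite-dimensional. Moreover, $\chi(W)$ is the weight of $v$ plus terms of higher degree in $y$. Suppose that $W'=Rv'R$ is simple and $v'$ has the same weight as $v$. Then $R(v,v')R\subset W\oplus W'$ is a proper subobject projecting onto both summands, so $W\cong W'$. The characters of the simple objects are therefore linearly independent. ∎

For $m',m\in\mathbb N^n$ and $\beta\in\mathbb Z^n$, let $R\langle m',m,\beta\rangle$ be the space $R$ with its degrees raised by $\beta$. Give it the actions
$$r\cdot f\cdot r'=s^{m'}(r)*f*\theta^\beta s^m(r')$$
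and the operators $q_k^{\beta_k}w^{m_k-m_k'}g_k$ and $w^{-m_k'}\partial_k$. It is an operator bimodule because $\partial_k\theta^\beta s^m=q_k^{\beta_k}w^{m_k}\theta^\beta s^m\partial_k$. It is isomorphic to $R\langle m',0,0\rangle\otimes_RR\langle0,m,\beta\rangle$.

The object $R\langle0,m,\beta\rangle$ has left rank one, so it is simple, with character $x^my^\beta$. These objects realize the monomials of $t_0$. Put $X^m=R\langle0,m,0\rangle$ and $X_k=X^{e_k}$.

### 5.4. Duals

For $W\in\mathcal C$, let $DW$ be the space of left module maps $W\to R$, with $(rfr')(v)=f(vr)r'$.

**Lemma 5.4.** *The bimodule $DW$ is a right finite operator bimodule dual to $W$. In particular,*
$$D(WW')\cong DW'\,DW,\qquad\operatorname{Hom}(WL,N)=\operatorname{Hom}(L,DW\,N).$$
*The functor $D$ is exact and preserves simplicity.*

*Proof.* Lift a triangular basis of $\overline W$ to a basis $(v_i)$ of $W$, with dual basis $(f_i)$. By triangularity, the $g_k(v_i)$ form a basis over $R((w^{-1}))$. So there are unique $g_kf$ and $\partial_kf$ with
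$$(g_kf)(g_kv)=g_k(f(v)),\qquad(\partial_kf)(g_kv)=\partial_k(f(v))-f(\partial_kv)\tag{5}$$
for $v=v_i$. By (4), these equations then hold for all $v$. Evaluating on $g_kv$ verifies (4) for $DW$.

Equations (5) say that evaluation $W\otimes_RDW\to R$ is a morphism. They also show that $\sum_if_i\otimes v_i$ is fixed by $g_k$ and killed by $\partial_k$, so coevaluation is a morphism. The $f_i$ in reverse order give a triangular basis with the inverse weights.

Starting from a right finite bimodule, one can equally solve (5) for operators on its right module dual. This construction is inverse to $D$. So $D$ is an anti-equivalence from left finite to right finite bimodules, and both classes are closed under subquotients. ∎

For example, evaluation at $1$ identifies $DX^m$ with $R\langle m,0,0\rangle$.

**Lemma 5.5.** *If $W\in\mathcal C$, then $DW\in\mathcal C$ and $\chi(DW)=\delta(\chi(W))$.*

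*Proof.* We first treat $W=X_k$, by induction on $k$. Consider $DX_k\,X_k=R\langle e_k,e_k,0\rangle$. The definitions give
$$\varepsilon_kg_k=q_kg_k\varepsilon_k,\qquad\varepsilon_kg_j=w^{b_{jk}}g_j\varepsilon_k\ \ (j\ne k),\qquad\varepsilon_k\partial_j=w^{\min(b_{jk},0)}\partial_j\varepsilon_k.$$
Together with (3), these identities show that the spaces $\ker\varepsilon_k^i$ are subobjects. By Lemma 5.2, the map $s_k^{-1}\varepsilon_k^i$ induces an isomorphism
$$\ker\varepsilon_k^{i+1}/\ker\varepsilon_k^i\ \cong\ R\langle ib_k^-,\,ib_k^+,\,ie_k\rangle\qquad(0\le i<p_k).$$

The vector $b_k^-$ is supported on indices $j<k$. By induction, this subquotient lies in $\mathcal C$ and has character
$$\Big(y_k\prod_{j<k}(x_j^*)^{-b_{jk}}\prod_{j>k}x_j^{b_{jk}}\Big)^i.$$
So $DX_k\,X_k$ lies in $\mathcal C$, with character $x_kx_k^*$ by (2). The object $DX_k$ has the same left module, with $g_k$ divided by $w$. Hence it lies in $\mathcal C$ and has character $x_k^*$.

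The objects $R\langle0,0,\beta\rangle$ are invertible, so the lemma holds for all monomials of $t_0$. For general $W$, choose $m$ such that $\chi(W)x^m$ is a polynomial in the $x_j$. Then the composition factors of $WX^m$ are monomials. Hence $D(WX^m)=DX^m\,DW$ lies in $\mathcal C$, with character $\delta(\chi(W)x^m)$.

This object is $DW$ with its left action restricted along $s^m$ and its operators rescaled by powers of $w$. So $DW$ is finitely generated, and $\overline{DW}$ is a quotient of a space with a triangular basis. Thus $DW\in\mathcal C$, and the formula follows by cancelling $\delta(x^m)$. ∎

### 5.5. The Grothendieck ring

Call a seed **good** if each of its monomials is the character of a simple object. The seed $t_0$ is good, and so is $t^*$ by Lemmas 5.4 and 5.5.

Let $t$ be good, and let $L$ be simple with $\chi(L)\in\mathcal L(t)$. For a sufficiently divisible monomial $M$ of $t$, all composition factors of $ML$ are monomials of $t$. If $N$ is a simple quotient of $ML$, adjunction gives an embedding
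$$L\hookrightarrow DM\,N.\tag{6}$$

**Proposition 5.6.** *The image of $\chi$ is $\mathcal A$.*

*Proof.* The image contains $\mathcal A^*=\mathbb Z[P][x_1,x_1^*,\dots,x_n,x_n^*]$. If $j<k$ and $b_{jk}\ne0$, then (2) gives $x_jx_j^*\in1+x_k\mathcal A^*$. Multiplying (2) by $A_k$, we obtain $A_kx_kx_k^*\in F_k+x_k\mathcal A^*$. So $x_k'\in\mathcal A^*$, and the image contains $\mathcal A$ by (G3).

Conversely, let $L$ be simple and apply (6) with $t=t_0$. The character $\delta(M)N$ of $DM\,N$ lies in $\mathcal A\subset\mathcal L(t^*)$. So for some product $M^*$ of the $x_j^*$, the composition factors of $M^*\,DM\,N$ are monomials of $t^*$. The same holds for its subobject $M^*L$. Thus $M^*\chi(L)\in\mathcal A$.

Fix $k$ and work in the factorial ring $\mathcal L(\mu_kt_0)$. Since $\chi(L)\in\mathcal L(t_0)$, its denominator is a power of the prime $F_k$. This denominator also divides $M^*$. Now set $y_i=0$ for all $i\ne k$. This leaves $F_k$ unchanged, while by (2) it turns $x_j^*$ into $x_j^{-1}$ for $j\ne k$ and $x_k^*$ into $x_k'/A_k$. These are units, so $F_k$ does not divide $M^*$. Hence $\chi(L)\in\mathcal L(\mu_kt_0)$, and (G3) gives $\chi(L)\in\mathcal A$. ∎

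### 5.6. Simplicity of cluster monomials

**Lemma 5.7.** *Let $t$ be good. The expansion in $t$ of each simple character has a least term and a greatest term, both with coefficient $1$. Nonisomorphic simple objects have different least terms and different greatest terms.*

*Proof.* Every character has nonnegative coefficients in $t$, since they are multiplicities of composition factors after tensoring with a monomial. So by (6), $\chi(L)$ is a partial sum of $\delta(M)N$. By Lemma 5.1, the latter is pointed with lowest term $N/M$. This term occurs in $\chi(L)$, because $N$ is a quotient of $ML$. Hence $\chi(L)$ is pointed with lowest term $N/M$.

Suppose that $L$ and $L'$ have the same lowest term $\gamma$. For a common choice of $M$, both embed in $DM\,(M\gamma)$. The term $\gamma$ occurs once in the character of this object, so $L\cong L'$.

Finally, let $\gamma$ be a maximal term of $\chi(L)$. By Lemma 5.1, $\gamma^{-1}$ is a minimal term of $\delta(\chi(L))=\chi(DL)$, with the same coefficient. Since $DL$ is simple, the claims about greatest terms follow from those about least terms. ∎

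**Theorem (Theorem 1.2, restated).** *The map $\chi\colon K(\mathcal C)\to\mathcal A$ is an isomorphism, and every cluster monomial is the character of a simple object.*

*Proof.* The first claim follows from Lemma 5.3 and Proposition 5.6. For the second, it suffices to show that $\mu_kt$ is good whenever $t$ is.

Let $\varphi$ be a monomial of $\mu_kt$ in which $x_k'$ has exponent $a$. In terms of $t$,
$$\varphi=\gamma\,[p_k](z_k)^a,$$
where $\gamma$ is a Laurent monomial in which $x_k$ has exponent $-a$. By Proposition 5.6, $\varphi=\sum_Lc_L\chi(L)$, a finite sum over simple objects with nonzero integer coefficients.

By Lemma 5.7, a minimal element among the least terms of these $\chi(L)$ cannot cancel. Neither can a maximal element among their greatest terms. So every term of every $\chi(L)$ in the sum lies between $\gamma$ and $\gamma z_k^{ad_k}$. That is, $\chi(L)=\gamma\,Q_L(z_k)$ for a polynomial $Q_L$ of degree at most $ad_k$.

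Since $\chi(L)\in\mathcal A\subset\mathcal L(\mu_kt)$, the polynomial $Q_L$ is divisible by $[p_k]^a$. So $\chi(L)$ is a scalar multiple of $\varphi$. Its least term has coefficient $1$, so $\chi(L)=\varphi$. ∎

## 6. Finite type and graph LP algebras

We finish with the two corollaries. A seed is *connected* if the graph that joins $j$ to $k$ whenever $F_k$ involves $x_j$ is connected.

*Proof of Corollary 1.3.* By Theorem 1.1, $\mathcal A$ is cyclotomic. Freeze all but two variables of any seed. A rank two LP algebra whose exchange polynomials have positive degrees $b$ and $c$ has finite type only if $bc\le3$ [LP16a, §6]. Hence $|b_{jk}d_k\cdot b_{kj}d_j|\le3$ in every seed. By [FZ03, Theorem 1.8], in some seed the matrix $(b_{jk}d_k)$ is an orientation of a Dynkin diagram.

If all $d_k=1$, we have a cluster algebra of that type. If some $d_k\ge2$, every nonzero entry of column $k$ has absolute value at least $2$. So $k$ is a leaf attached by a multiple edge. Since $4$ is not prime, $d_k=2$. The diagram is then a path with a double edge at its end, all other $d_j$ equal $1$, and the type is $C_n^\triangle$.

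Conversely, these seeds are acyclic and skew-symmetrizable, and they have finite type by [CS14, Theorem 2.7]. Theorem 1.2 categorifies them. ∎

Recall from [LP16b, DTW25] that $\mathcal A_\Gamma$ has coefficient variables $a_v$ and cluster variables $X_v$ and $Y_v$ satisfying
$$X_vY_v=a_v+\sum_{v\to w}X_w.$$

*Proof of Corollary 1.4.* Consider a sum of three or more monomials with affinely independent exponents. It is not divisible by any $[N](z)$ with $N\ge2$: its coefficients equal $1$, and its Newton polytope has no segment as a Minkowski summand. By Proposition 3.5, such a sum cannot be the class of $XY$ for an exchange pair $(X,Y)$.

So if $\mathcal A_\Gamma$ has a monoidal categorification, every vertex has outdegree one. Then $\Gamma$ is a directed cycle of length at least three. Take consecutive vertices $v\to w\to u$. Since $\{v,w\}$ is not strongly connected, the set $\{Y_w\}\cup\{X_i:i\ne v,w\}$ becomes a cluster on adding either $X_v$ or $Y_v$. Thus $(X_v,Y_vY_w)$ is an exchange pair. But
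$$X_v\,Y_vY_w=a_vY_w+a_w+X_u,$$
which is a sum of the excluded kind. ∎

The first paragraph of this proof also excludes the LP algebras of the cube recurrence and of the Somos-6 and Somos-7 recurrences. Each has an exchange polynomial with three affinely independent terms.
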